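\documentclass[10pt]{amsart}
\usepackage{amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{coro}[lm]{Corollary}
\newtheorem*{teoa}{Theorem A}
\newtheorem*{teob}{Theorem B}
\newtheorem*{teoc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[lm]{Definition}
\newtheorem{oss}[lm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Isolation for the sublinear Lane-Emden equation]{The sharp H\"older threshold for the isolation of positive solutions to the sublinear Lane-Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the positive solution of the sublinear Lane-Emden equation and the first $q$-eigenvalue of the Dirichlet-Laplacian are isolated, for every $1<q<2$, on every bounded set of class $C^{0,\alpha}$ with $\alpha>1/2$. This covers all Lipschitz sets. In dimension $N\ge 3$ the exponent is optimal: both statements fail on a connected set of class $C^{0,1/2}$. In the plane they hold as soon as the boundary is locally a continuous graph, but they fail on a bi-Lipschitz image of a square.
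\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $N\ge 2$, let $\Omega\subset\R^N$ be an open bounded set and let $1<q<2$. A number $\lambda$ is a {\it $q$-eigenvalue} of the Dirichlet-Laplacian if the equation
\[
-\Delta u=\lambda\,\|u\|_{L^q(\Omega)}^{2-q}\,|u|^{q-2}\,u
\]
has a nontrivial solution in $W^{1,2}_0(\Omega)$. These numbers are the critical values of the Dirichlet integral on the unit sphere of $L^q(\Omega)$. They form a closed unbounded set $\mathrm{Spec}(\Omega;q)$, whose least element is
\[
\lambda_1(\Omega;q)=\min_{\varphi\in W^{1,2}_0(\Omega)}\left\{\int_\Omega|\nabla\varphi|^2\,dx\,:\,\|\varphi\|_{L^q(\Omega)}=1\right\}.
\]
We refer to the survey \cite{BF} for these facts.

In contrast with the linear case $q=2$, the value $\lambda_1(\Omega;q)$ may be an accumulation point of the spectrum. Brasco and Franzina \cite{BFcontro} gave an example with infinitely many connected components. Brasco, De Philippis and Franzina \cite{BDF} then asked whether this can happen when $\Omega$ is connected, or has finitely many components. They proved that it cannot if $\Omega$ is of class $C^1$. For a Lipschitz set they reached the same conclusion in a range $q_\Omega<q<2$, where $q_\Omega$ tends to $2$ as the corners of $\Omega$ become narrow.

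In this paper we remove the restriction on $q$, we answer the question for connected sets, and we find the exact H\"older regularity which guarantees isolation, in every dimension.

\subsection{The Lane-Emden equation}
By scaling, $\lambda\in\mathrm{Spec}(\Omega;q)$ if and only if $\lambda=\|u\|_{L^q(\Omega)}^{q-2}$ for a nontrivial solution $u\in W^{1,2}_0(\Omega)$ of the {\it Lane-Emden equation}
\begin{equation}\label{LE}
-\Delta u=|u|^{q-2}\,u,\qquad\text{in }\Omega.
\end{equation}
There is exactly one solution which is positive in the whole of $\Omega$. We denote it by $w_\Omega$. It minimizes the energy
\[
\frac12\int_\Omega|\nabla\varphi|^2\,dx-\frac1q\int_\Omega|\varphi|^q\,dx
\]
and it corresponds to $\lambda_1(\Omega;q)$. The problem is thus to decide whether sign-changing solutions can accumulate at $w_\Omega$.

\subsection{Main results}
A set is of class $C^{0}$, or $C^{0,\alpha}$, if it is locally the epigraph of a continuous, or $\alpha$-H\"older, function (see Definition \ref{defi:class}).

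\begin{teoa}
Let $1<q<2$ and let $\Omega\subset\R^N$ be an open bounded set. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\Omega$ is of class $C^{0,\alpha}$ for some $1/2<\alpha\le 1$;
\item[(b)] $N=2$ and $\Omega$ is of class $C^0$.
\end{itemize}
Then there is $\delta>0$ such that $w_\Omega$ is the only solution $u\in W^{1,2}_0(\Omega)$ of \eqref{LE} with $\|u-w_\Omega\|_{L^1(\Omega)}<\delta$.
\end{teoa}

\begin{teob}
Under the assumptions of Theorem A, $\lambda_1(\Omega;q)$ is an isolated point of $\mathrm{Spec}(\Omega;q)$.
\end{teob}

Since the spectrum is closed and unbounded, we obtain

\begin{coro}
Under the assumptions of Theorem A, there is a least $q$-eigenvalue larger than $\lambda_1(\Omega;q)$.
\end{coro}

The next result shows that the assumptions are sharp.

\begin{teoc}
Let $1<q<2$. In each of the following classes there is an open bounded connected set $\Omega\subset\R^N$ on which \eqref{LE} has a sequence of sign-changing solutions converging to $w_\Omega$ in $L^1(\Omega)$, and on which $\lambda_1(\Omega;q)$ is not isolated:
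\begin{itemize}
\item[(i)] for $N\ge 3$, the sets of class $C^{0,1/2}$;
\item[(ii)] for $N\ge 2$, the images of Lipschitz sets under bi-Lipschitz homeomorphisms of $\R^N$. For $N=2$, the Lipschitz set can be taken to be a square.
\end{itemize}
\end{teoc}

\begin{oss}
We add a few comments.
\begin{enumerate}
\item Isolation holds on all sets of class $C^{0,\alpha}$ if and only if $N=2$ or $\alpha>1/2$. In particular, it holds on every Lipschitz set, for every $1<q<2$.
\item By (ii), the graph condition is essential, already for simply connected planar sets. The sets in Theorem C depend on $q$.
\item The exponent $1/2$ has a heuristic explanation. In a part of $\Omega$ of small width $a$, a solution can pass from $w_\Omega$ to $-w_\Omega$ across a layer of thickness $a$, and this layer is pushed towards the narrower side. In a $C^{0,\alpha}$ set the width changes by at least $a^{1/\alpha}$ over a length $a$, so the push has order at least $a^{1/\alpha-2}$. For $N\ge3$, the curvature of the layer can oppose it with a force of order $1$.
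\end{enumerate}
\end{oss}

\subsection{Some comments on related results}
To our knowledge, \cite{BDF} contains the best previous result; see also the recent account in \cite{ACP}. Its proof linearizes \eqref{LE} at $w_\Omega$ and needs the compactness of the embedding of $W^{1,2}_0(\Omega)$ into $L^2(\Omega;w_\Omega^{q-2})$. It is shown in \cite{BDF} that this compactness fails in narrow convex cones, so Theorem A requires a different argument.

The gap above the least energy level was used by Brasco and Volzone \cite{BV} to study the Porous Medium Equation with sign-changing data. For the fractional Laplacian, isolation was proved by Franzina and Licheri \cite{FL} on $C^{1,1}$ sets, and by Ataei and Tavakoli \cite{AT} on all Wiener regular sets. The planar set in Theorem C is Wiener regular, so the latter result has no local counterpart. Sign-changing solutions of sublinear equations in dumbbells are studied in \cite{BMPTW}. The idea of trapping a transition layer in a neck goes back to Matano \cite{Ma}.

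\subsection{Strategy of the proof and plan of the paper}
We work with the quotient $h=u/w_\Omega$, which solves a weighted equation of Allen-Cahn type. This substitution is classical, see for example \cite{LM}. Let $\E$ be the associated energy density and let $\e$ be a direction which locally points into $\Omega$. A domain variation bounds the local integral of $(\partial_\e w_\Omega/w_\Omega)\,\E$ by a multiple of the integral of $\E$. This is in the spirit of the identity of Esteban and Lions \cite{EL} for epigraphs. We then show that, if $u$ is close to $w_\Omega$, the factor $\partial_\e w_\Omega/w_\Omega$ is large on a set which carries half of the energy. Thus $\E$ vanishes.

Section \ref{sec:2} fixes the geometric notions. In Section \ref{sec:3} we estimate the growth of $w_\Omega$ in the direction $\e$. The proof doubles the variables, as in the concavity principles of Korevaar \cite{Ko} and Kennington \cite{Ke}. Section \ref{sec:4} contains the estimates on $\E$. In Section \ref{sec:5} we prove a Hardy-type inequality on the set where $\partial_\e w_\Omega/w_\Omega$ is bounded; this is where $\alpha>1/2$ is needed. Theorems A and B are proved in Section \ref{sec:6}, and Theorem C in Section \ref{sec:7}. Both sections use reflection comparisons, as in the moving plane method \cite{GNN}. The appendix contains a De Giorgi iteration.

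\section{H\"older sets}\label{sec:2}

\begin{defi}\label{defi:class}
An open bounded set $\Omega\subset\R^N$ is {\it of class $C^0$} if every boundary point has a neighborhood in which, after a rigid motion, $\Omega$ coincides with $\{(x',x_N):x_N>\varphi(x')\}$ for a continuous function $\varphi$. It is {\it of class $C^{0,\alpha}$} if the functions $\varphi$ can be taken $\alpha$-H\"older continuous.
\end{defi}

By compactness of $\partial\Omega$, such a set has finitely many connected components. In what follows, $B_r,B_{2r},\dots$ denote concentric balls.

\begin{defi}
Let $0<\alpha\le1$. A ball $B_r$ is {\it $\alpha$-admissible, with direction} $\e\in\mathbb{S}^{N-1}$, if there are $t_0,c_0\in(0,1)$ such that
\begin{equation}\label{adm}
x+t\,\e+\xi\in\Omega,\qquad\text{for every }x\in\Omega\cap B_{8r},\quad 0<t\le t_0,\quad|\xi|\le c_0\,t^{1/\alpha}.
\end{equation}
\end{defi}

If $\Omega$ is of class $C^{0,\alpha}$, then $\overline\Omega$ is covered by finitely many $\alpha$-admissible balls. Indeed, small balls centered in $\Omega$ are admissible with any direction. At a boundary point we take $\e=\e_N$ and we choose $c_0$ so that $|\xi|+[\varphi]_{C^{0,\alpha}}|\xi|^\alpha\le t$ in \eqref{adm}.

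\section{Least energy solutions}\label{sec:3}

From now on $1<q<2$ is fixed and
\[
f(t)=|t|^{q-2}\,t,\qquad p=\frac{2}{2-q}.
\]
Functions of $W^{1,2}_0(\Omega)$ are extended by zero, and $v_\pm=\max\{\pm v,0\}$. Subsolutions and supersolutions of \eqref{LE} are meant in the weak sense. Solutions in $W^{1,2}_0(\Omega)$ are bounded and of class $C^2(\Omega)$, and $w_\Omega$ is smooth in $\Omega$. We use the following standard facts, valid on any open bounded set.

\begin{itemize}
\item[(F1)] {\it Comparison} (see \cite{BO} and \cite[Theorem 4.1]{BPZ}). Let $v\in W^{1,2}(\Omega)\cap C(\Omega)$. If $v\in W^{1,2}_0(\Omega)$ is a non-negative subsolution, then $v\le w_\Omega$. If $v$ is a positive supersolution, then $v\ge w_\Omega$.
\item[(F2)] {\it Hardy-Lane-Emden inequality} (see \cite[Theorem 3.1 and Corollary 3.4]{BFR}). For every $\phi\in W^{1,2}_0(\Omega)$,
\[
\int_\Omega w_\Omega^{q-2}\,\phi^2\,dx\le\int_\Omega|\nabla\phi|^2\,dx.
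\]
\item[(F3)] {\it Monotone iteration.} Let $\underline u\le\overline u$ be a bounded subsolution and a bounded supersolution in $W^{1,2}(\Omega)$, with $\underline u_+,\overline u_-\in W^{1,2}_0(\Omega)$. Then there is a solution $u\in W^{1,2}_0(\Omega)$ with $\underline u\le u\le\overline u$.
\item[(F4)] {\it Gluing.} Suppose that a smooth hypersurface $\Gamma\subset\Omega$ splits $\Omega$ into two open sets $\Omega'$ and $\Omega''$. Integrating by parts, we see that $w_{\Omega'}-w_{\Omega''}$ is a subsolution in $\Omega$ if $|\nabla w_{\Omega'}|\ge|\nabla w_{\Omega''}|$ on $\Gamma$. It is a supersolution if the reverse inequality holds.
\end{itemize}

By (F1), $w_\Omega$ increases with $\Omega$, and $w_{\Omega_n}\nearrow w_\Omega$ when $\Omega_n\nearrow\Omega$. If $u\in W^{1,2}_0(\Omega)$ is a solution, then $|u|$ is a subsolution, and so
\begin{equation}\label{dom}
|u|\le w_\Omega.
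\end{equation}
We write $w=w_\Omega$ when the set is clear. The function $\sigma=w^{1/p}$ satisfies
\begin{equation}\label{sigma}
-\sigma\,\Delta\sigma=(p-1)\,|\nabla\sigma|^2+\frac1p,\qquad \sigma(x)\ge c_1\,\mathrm{dist}(x,\partial\Omega),\qquad\text{in }\Omega,
\end{equation}
where $c_1=c_1(N,q)>0$. The inequality follows by comparison with balls and scaling.

Our first estimate needs no regularity of $\Omega$.

\begin{lm}\label{lm:shift}
Let $\Omega$ be an open bounded set and let $B_r$ be a ball. There is $A>0$ such that, for every $\xi\in\R^N$ with $(\Omega\cap B_{8r})+\xi\subset\Omega$,
\[
w(x)\le(1+A\,|\xi|)\,w(x+\xi),\qquad\text{for every }x\in\Omega\cap B_{4r}.
\]
\end{lm}

\begin{proof}
Let $\xi\neq 0$ and $\widetilde w=w(\cdot+\xi)$. This is the positive solution of the set $\widetilde\Omega=\Omega-\xi$, which contains $\Omega\cap B_{8r}$. For $K>0$ and $0\le k\le1$, we set
\[
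v=\frac{w-\widetilde w}{K},\qquad v_k=(v-k\,\widetilde w)_+=\frac{(w-\ell\,\widetilde w)_+}{K},\qquad\text{where }\ell=1+k\,K\ge1.
\]
Where $v_k>0$, the concavity of $t\mapsto t^{q-1}$ gives
\[
w^{q-1}-\ell\,\widetilde w^{q-1}\le w^{q-1}-(\ell\,\widetilde w)^{q-1}\le(q-1)\,\widetilde w^{q-2}\,(w-\ell\,\widetilde w).
\]
Let $\eta\in C^\infty_0(B_{8r})$ with $0\le\eta\le1$. Since $0\le v_k\le w/K$, the functions $\phi=\eta\,v_k$ and $\eta^2\,v_k$ belong to $W^{1,2}_0(\Omega\cap B_{8r})$. We test the equations of $w$ and $\widetilde w$ with $\eta^2\,v_k$ and obtain
\[
\int|\nabla\phi|^2\,dx\le\int|\nabla\eta|^2\,v_k^2\,dx+(q-1)\int\widetilde w^{q-2}\,\phi^2\,dx.
\]
By (F2) in $\widetilde\Omega$, it follows that
\[
\int\widetilde w^{q-2}\,\phi^2\,dx\le\int|\nabla\phi|^2\,dx\le\frac1{2-q}\int|\nabla\eta|^2\,v_k^2\,dx.
\]
Thus Lemma \ref{lm:DG} applies in $\widetilde\Omega$, with radius $4r$, $s=0$ and $\gamma=2-q$. Its constant $\varepsilon_0$ does not depend on $\xi$ or $K$. We have $\|w-\widetilde w\|_{L^2}\le|\xi|\,\|\nabla w\|_{L^2}$, so we can take $K=|\xi|\,\|\nabla w\|_{L^2}/\sqrt{\varepsilon_0}$. We get $w-\widetilde w\le K\,\widetilde w$ in $\Omega\cap B_{4r}$.
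\end{proof}

In an admissible ball we can take $\xi=t\,\e$ and let $t$ go to $0$. This gives
\begin{equation}\label{almost}
\partial_\e w+A\,w\ge0,\qquad\text{in }\Omega\cap B_{4r}.
\end{equation}
The room left by the vectors $\xi$ in \eqref{adm} yields a definite gain.

\begin{prop}\label{prop:growth}
Let $B_r$ be $\alpha$-admissible, with direction $\e$. There are $A_1,c_2,t_1>0$ such that
\[
\sigma(x+t\,\e)\ge(1-A_1\,t)\,\sigma(x)+c_2\,t^{1/\alpha},\qquad\text{for every }x\in\Omega\cap B_{2r},\ 0<t\le t_1.
\]
\end{prop}

\begin{proof}
We take $B_r$ centered at the origin and we fix $0<c\le c_1/2$ with $2\,N\,c^2<1/p$. The constant $A_1\ge2A$ is chosen below, and $t_1=\min\{t_0,1/(2A_1)\}$. Let $0<t\le t_1$ and $\varrho=c_0\,t^{1/\alpha}\le t$. For a smooth open set $\Omega'\Subset\Omega$, we define
\[
\sigma_1(x)=(1-A_1t)\,w_{\Omega'}(x)^{1/p},\qquad\sigma_2(y)=\sigma(y+t\,\e),\qquad\beta(x)=\left(\frac{|x|}{2r}-1\right)_+^3.
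\]
On the compact set $\mathcal K=\{(x,y):x\in\overline{\Omega'},\ |x|\le4r,\ |x-y|\le\varrho\}$ we have $\sigma_1(x)<\sigma_2(y)$, by Lemma \ref{lm:shift} with $\xi=t\,\e+y-x$. We claim that
\[
\Psi(x,y):=\sigma_1(x)-\sigma_2(y)+c\,\varrho\left(1-\frac{|x-y|^2}{\varrho^2}-\beta(x)\right)\le0,\qquad\text{on }\mathcal K.
\]
The result follows from the claim, by taking $y=x\in B_{2r}$ and letting $\Omega'\nearrow\Omega$.

Suppose that $\Psi$ has a positive maximum at $(x,y)$. Set $s_1=\sigma_1(x)$ and $s_2=\sigma_2(y)$. Then
\begin{equation}\label{gap}
0<s_2-s_1<c\,\varrho,\qquad|x-y|<\varrho,\qquad|x|<4r.
\end{equation}
By \eqref{adm} and \eqref{sigma}, we have $s_2\ge c_1(\varrho-|x-y|)$. If $x\in\partial\Omega'$, then $s_1=0$ and $\Psi(x,y)\le(2c-c_1)(\varrho-|x-y|)\le0$. Hence $(x,y)$ is an interior point. The first order conditions are
\[
\nabla\sigma_2(y)=\frac{2c}{\varrho}\,(x-y),\qquad\nabla\sigma_1(x)=\nabla\sigma_2(y)+c\,\varrho\,\nabla\beta(x).
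\]
In particular $|\nabla\sigma_2(y)|\le2c$. We add up the second order conditions in the directions $(s_1\e_i,s_2\e_i)$, $i=1,\dots,N$, and get
\begin{equation}\label{second}
s_1^2\,\Delta\sigma_1(x)-s_2^2\,\Delta\sigma_2(y)\le\frac{2Nc}{\varrho}\,(s_2-s_1)^2+c\,\varrho\,s_1^2\,\Delta\beta(x).
\end{equation}
By \eqref{sigma}, the left-hand side equals $s_2L_2-s_1L_1$, where
\[
L_2=(p-1)|\nabla\sigma_2(y)|^2+\frac1p,\qquad L_1=(p-1)|\nabla\sigma_1(x)|^2+\frac{(1-A_1t)^2}{p}\le L_2+C\varrho-\frac{A_1t}{p}.
\]
Here and below, $C$ depends only on $N,q,r$ and $\|w\|_{L^\infty}$. From \eqref{gap} and \eqref{second} we obtain
\[
\frac{s_2-s_1}{p}+s_1\left(\frac{A_1t}{p}-C\varrho\right)\le2Nc^2\,(s_2-s_1).
\]
Since $\varrho\le t$, this contradicts the choice of $c$ as soon as $A_1\ge p\,C$.
\end{proof}

\section{An abstract result}\label{sec:4}

For later use, in this section the open set $\Omega$ may be unbounded. We consider two bounded classical solutions $u,w$ of \eqref{LE} such that
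\begin{equation}\label{setting}
w>0,\qquad|u|\le w,\qquad\vartheta\,u,\ \vartheta\,w\in W^{1,2}_0(\Omega)\quad\text{for every }\vartheta\in C^\infty_0(\R^N).
\end{equation}
We define
\[
h=\frac uw,\qquad P(t)=\frac{t^2}2-\frac{|t|^q}q+\frac1q-\frac12,\qquad\E=w^2\,|\nabla h|^2+q\,w^q\,P(h).
\]
The function $P$ is non-negative and vanishes only at $\pm1$. Since $P(1)=P'(1)=0$ and $P''\le1$ on $(0,1]$, we have
\begin{equation}\label{P}
q\,P(t)\le(1-t)^2,\qquad\text{for }0\le t\le1.
\end{equation}
As $w\nabla h=\nabla u-h\nabla w$, the density $\E$ is integrable on bounded subsets of $\Omega$.

We will need suitable cut-off functions. Given a ball $B$, take $\vartheta\in C^\infty_0(\R^N)$ equal to $1$ on $B$, and $\varphi_n\in C^\infty_0(\Omega)$ converging to $\vartheta\,w$ in $W^{1,2}$ and almost everywhere. The functions $\chi_n=\min\{1,(\varphi_n)_+/w\}$ are Lipschitz, with compact support in $\Omega$. They satisfy $w|\nabla\chi_n|\le|\nabla\varphi_n-\nabla w|+(1-\chi_n)|\nabla w|$. Hence
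\begin{equation}\label{chi}
\chi_n\to1\ \text{ a.e. in }\Omega\cap B,\qquad\int_{\Omega\cap B}w^2\,|\nabla\chi_n|^2\,dx\to0.
\end{equation}
A direct computation gives $\mathrm{div}(w^2\nabla h)=w^q\,P'(h)$ in $\Omega$. Testing with $\chi_n\psi$ and using \eqref{chi}, we get
\begin{equation}\label{weak}
\int_\Omega w^2\,\langle\nabla h,\nabla\psi\rangle\,dx=-\int_\Omega w^q\,P'(h)\,\psi\,dx=\int_\Omega w^q\,(f(h)-h)\,\psi\,dx,
\end{equation}
for every bounded, locally Lipschitz $\psi:\Omega\to\R$ with bounded support and $w\nabla\psi\in L^2(\Omega)$.

We first show that little energy is stored where $h$ is close to $1$.

\begin{lm}\label{lm:half}
Suppose \eqref{setting} and that $\Omega$ is bounded. Then
\[
\int_{\{h>1-\varepsilon\}}\E\,dx\le\frac{4\,\varepsilon}{2-q}\int_\Omega\E\,dx,\qquad\text{for every }0<\varepsilon<1.
\]
\end{lm}

\begin{proof}
The choice $\psi=h$ in \eqref{weak} gives
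\[
\int_\Omega\E\,dx=\int_\Omega w^q\,\big(|h|^q-h^2+q\,P(h)\big)\,dx=\frac{2-q}2\int_\Omega w^q\,(1-h^2)\,dx.
\]
On the set $\{h>1-\varepsilon\}$ we have $0\le f(h)-h\le1-h^2$. Thus the choice $\psi=(h-1+\varepsilon)_+\le\varepsilon$ gives
\[
\int_{\{h>1-\varepsilon\}}w^2\,|\nabla h|^2\,dx\le\varepsilon\int_\Omega w^q\,(1-h^2)\,dx.
\]
On the same set $q\,P(h)\le\varepsilon\,(1-h^2)$, by \eqref{P}. We conclude by adding the two estimates.
\end{proof}

The next inequality plays the role of a Pohozaev identity. It requires no regularity of $\partial\Omega$.

\begin{prop}\label{prop:poho}
Suppose \eqref{setting}. Let $\eta\in C^\infty_0(\R^N)$ with $0\le\eta\le1$, and let $\e\in\mathbb{S}^{N-1}$. Assume that, for some $A\ge0$ and $t_0>0$,
\[
x+t\,\e\in\Omega\quad\text{and}\quad w(x)\le(1+A\,t)\,w(x+t\,\e),\qquad\text{for every }x\in\Omega\cap\mathrm{supp\,}\eta,\ 0<t\le t_0.
\]
Then
\[
\int_\Omega\eta\,\frac{\partial_\e w}{w}\,\E\,dx\le3\int_\Omega|\nabla\eta|\,\E\,dx.
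\]
\end{prop}

\begin{proof}
The left-hand side is well defined, since $\partial_\e w\ge-A\,w$ on $\Omega\cap\mathrm{supp\,}\eta$. Let $B$ be a ball containing $\mathrm{supp\,}\eta$. For small $t>0$, the map $\Phi_t(x)=x+t\,\eta(x)\,\e$ is a diffeomorphism of $B$, and it sends $\Omega$ into $\Omega$. We set
\[
h_t=h\circ\Phi_t,\qquad w_t=w\circ\Phi_t^{-1},\qquad J(k)=\int_{\Omega\cap B}\left[\frac12\,w^2\,|\nabla k|^2+w^q\,P(k)\right]dx.
\]
By assumption $w_t\le(1+At)\,w$. We have $\|D\Phi_t\|\le1+t|\nabla\eta|$ and $\det D\Phi_t\ge1-t|\nabla\eta|$. Thus a change of variables gives
\[
J(h_t)\le\int_{\Omega\cap B}\big(1+3\,t\,|\nabla\eta|+C\,t^2\big)\left[\frac12\,w_t^2\,|\nabla h|^2+w_t^q\,P(h)\right]dx<+\infty.
\]
The quotients $(w_t^2-w^2)/t$ and $(w_t^q-w^q)/t$ are bounded from above by $Cw^2$ and $Cw^q$. They converge pointwise in $\Omega$ to $-2\,\eta\,w\,\partial_\e w$ and $-q\,\eta\,w^{q-1}\,\partial_\e w$. By Fatou's Lemma,
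\begin{equation}\label{upper}
\limsup_{t\searrow0}\frac{J(h_t)-J(h)}t\le3\int_\Omega|\nabla\eta|\,\E\,dx-\int_\Omega\eta\,\frac{\partial_\e w}w\,\E\,dx.
\end{equation}
For the opposite bound we use the convexity of the gradient term and \eqref{weak} with $\psi=h_t-h$. Since $P'$ is $(q-1)$-H\"older continuous on $[-1,1]$, we get
\[
J(h_t)-J(h)\ge\int_\Omega w^q\,\big[P(h_t)-P(h)-P'(h)\,(h_t-h)\big]\,dx\ge-C\int_\Omega w^q\,|h_t-h|^q\,dx.
\]
Now $w\,(h_t-h)=(u\circ\Phi_t-u)-h_t\,(w\circ\Phi_t-w)$. This function vanishes outside $B$ and its $L^2$ norm is $O(t)$, because $u,w\in W^{1,2}(B)$. Hence $J(h_t)-J(h)\ge-C\,t^q$. As $q>1$, the left-hand side of \eqref{upper} is non-negative.
\end{proof}

\section{A weighted inequality}\label{sec:5}

In this section $\Omega$ is bounded, $w=w_\Omega$, and $B_r$ is an $\alpha$-admissible ball with direction $\e$, where $1/2<\alpha<1$. For $\mu>0$ we consider the open set
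\[
S_\mu=\{x\in\Omega\cap B_{2r}\,:\,\partial_\e w(x)<\mu\,w(x)\}.
\]
On this set the exponent in (F2) can be improved. Observe that $\alpha/(1-\alpha)>1$.

\begin{lm}\label{lm:hardy}
For every $\mu>0$ there is $C>0$ such that
\[
\int_\Omega w^{-(2-q)\frac{\alpha}{1-\alpha}}\,\phi^2\,dx\le C\int_\Omega|\nabla\phi|^2\,dx,
\]
for every locally Lipschitz $\phi:\Omega\to\R$ which vanishes on $\Omega\setminus S_\mu$.
\end{lm}

\begin{proof}
For $x\in S_\mu$, let $\ell(x)\le4r$ be the first $t>0$ such that $x+t\,\e\notin S_\mu$. By \eqref{adm}, the point $x+\ell(x)\,\e$ belongs to $\Omega$, and so $\phi$ vanishes there. The one-dimensional Hardy inequality on the lines parallel to $\e$ gives
\[
\int_{S_\mu}\frac{\phi^2}{\ell^2}\,dx\le4\int_{S_\mu}|\partial_\e\phi|^2\,dx.
\]
Let $t=\min\{\ell(x),t_1\}$. By the definition of $S_\mu$, we have $\sigma(x+t\,\e)\le e^{\mu t/p}\,\sigma(x)$. Proposition \ref{prop:growth} then yields
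\[
c_2\,t^{1/\alpha}\le\big(e^{\mu t/p}-1+A_1t\big)\,\sigma(x)\le C\,t\,\sigma(x).
\]
Therefore $\ell(x)\le C\,t\le C\,\sigma(x)^{\alpha/(1-\alpha)}$. Since $\sigma^2=w^{2-q}$, the proof is complete.
\end{proof}

As a consequence, a solution close to $w$ can detach from $w$ only where $\partial_\e w/w$ is large.

\begin{prop}\label{prop:point}
Let $A$ be as in \eqref{almost}. For all $\varepsilon,\mu>0$ there is $\delta>0$ with the following property. If $u\in W^{1,2}_0(\Omega)$ solves \eqref{LE} and $\|u-w\|_{L^1(\Omega)}<\delta$, then
\[
1-\frac uw\le\varepsilon+\frac1\mu\left(\frac{\partial_\e w}w+A\right),\qquad\text{in }\Omega\cap B_r.
\]
\end{prop}

\begin{proof}
In $\Omega\cap B_{2r}$, the function $z=\partial_\e w+A\,w$ is non-negative. It is also superharmonic there, because
\[
-\Delta z=(q-1)\,w^{q-2}\,z+(2-q)\,A\,w^{q-1}.
\]
For $0\le k\le1$ we set
\[
v=\frac1\varepsilon\left(w-u-\frac z\mu\right),\qquad v_k=(v-k\,w)_+.
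\]
By \eqref{dom}, we have $v_k\le2w/\varepsilon$ and $-\Delta(v-k\,w)\le2\,w^{q-1}/\varepsilon$. Let $\eta\in C^\infty_0(B_{2r})$ with $0\le\eta\le1$, and let $\chi_n$ be as in \eqref{chi}, with $B=B_{2r}$. Testing with $\chi_n^2\,\eta^2\,v_k$ gives
\[
\int_\Omega|\nabla(\chi_n\,\eta\,v_k)|^2\,dx\le\int_\Omega|\nabla(\chi_n\,\eta)|^2\,v_k^2\,dx+\frac2\varepsilon\int_\Omega\eta^2\,w^{q-1}\,v_k\,dx.
\]
We let $n\to\infty$, using \eqref{chi} and $v_k\le 2w/\varepsilon$. We find that $\phi=\eta\,v_k$ belongs to $W^{1,2}_0(\Omega)$ and
\[
\int_\Omega|\nabla\phi|^2\,dx\le\int_\Omega|\nabla\eta|^2\,v_k^2\,dx+\frac2\varepsilon\int_\Omega\eta^2\,w^{q-1}\,v_k\,dx.
\]
Where $v_k>0$ we have $z<\mu\,(w-u)\le2\mu\,w$. Thus $\phi$ vanishes outside $S_{2\mu}$, and Lemma \ref{lm:hardy} applies to it. The hypotheses of Lemma \ref{lm:DG} are therefore satisfied with
\[
s=2-q,\qquad\gamma=(2-q)\,\frac{2\alpha-1}{1-\alpha}>0,
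\]
and with a constant $\Lambda$ independent of $u$. Finally,
\[
\int_{\Omega\cap B_{2r}}w^{q-2}\,v_0^2\,dx\le\frac1{\varepsilon^2}\int_\Omega w^{q-2}\,(w-u)^2\,dx\le\frac2{\varepsilon^2}\,\|w\|_{L^\infty}^{q-1}\,\delta.
\]
For small $\delta$, Lemma \ref{lm:DG} gives $v\le w$ in $\Omega\cap B_r$, which is the claim.
\end{proof}

\section{Proofs of the isolation results}\label{sec:6}

\subsection{Sets of class $C^{0,\alpha}$}

\begin{proof}[Proof of Theorem A, case {\rm(a)}]
We can suppose $\alpha<1$. We cover $\overline\Omega$ by finitely many $\alpha$-admissible balls. Let $u\in W^{1,2}_0(\Omega)$ be a solution. By \eqref{dom}, the pair $u$, $w=w_\Omega$ satisfies \eqref{setting}.

Let $B_r$ be one of the balls, and let $\eta\in C^\infty_0(B_{2r})$ satisfy $0\le\eta\le1$ and $\eta=1$ on $B_r$. Thanks to Lemma \ref{lm:shift}, we can apply Proposition \ref{prop:poho}. Together with \eqref{almost}, it gives
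\[
\int_{\Omega\cap B_r}\left(\frac{\partial_\e w}w+A\right)\E\,dx\le\big(A+3\,\|\nabla\eta\|_{L^\infty}\big)\int_\Omega\E\,dx.
\]
We fix $\varepsilon=(2-q)/16$ and we let $\mu>0$. If $\|u-w\|_{L^1(\Omega)}$ is small enough, depending on $\mu$, then Proposition \ref{prop:point} shows that
\[
\frac{\partial_\e w}w+A\ge\varepsilon\,\mu,\qquad\text{on }B_r\cap\{h\le1-2\varepsilon\}.
\]
We sum over the balls and use Lemma \ref{lm:half}. This yields
\[
\int_\Omega\E\,dx=\int_{\{h\le1-2\varepsilon\}}\E\,dx+\int_{\{h>1-2\varepsilon\}}\E\,dx\le\left(\frac C{\varepsilon\,\mu}+\frac12\right)\int_\Omega\E\,dx,
\]
with $C$ independent of $u$ and $\mu$. We choose $\mu=4C/\varepsilon$ and get $\E\equiv0$. Thus $u=\pm w$ on each connected component. There are finitely many components, so $u=w$ if $\|u-w\|_{L^1(\Omega)}$ is small enough.
\end{proof}

\subsection{Planar sets}
In this subsection $N=2$. Each boundary point of a planar set of class $C^0$ is the endpoint of a segment lying in the complement, and so it is regular for the Dirichlet problem. Hence solutions in $W^{1,2}_0(\Omega)$ are continuous on $\overline\Omega$ and vanish on $\partial\Omega$. By \eqref{dom} and the estimate
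\[
\|u-w\|_{L^\infty(\Omega)}\le C\,\|f(u)-f(w)\|_{L^2(\Omega)},
\]
a solution $u$ which is close to $w=w_\Omega$ in $L^1(\Omega)$ is also uniformly close to it.

\begin{lm}\label{lm:disk}
Let $\Omega\subset\R^2$ be of class $C^0$ and let $B_R\subset\Omega$ be a disk, possibly touching $\partial\Omega$. Every solution $u\in W^{1,2}_0(\Omega)$ which is close enough to $w$ is positive in $B_R$.
\end{lm}

\begin{proof}
We take $B_R$ centered at the origin. Let $\psi(x)=c\,(|x|^{-2}-R^{-2})$, with $c>0$ so small that $\psi<w/2$ on $\partial B_{R/2}$. Let $\varepsilon=\|u-w\|_{L^\infty}$ be small. Then $u>w/2$ on $\overline{B_{R/2}}$, and $u\ge-\varepsilon>\psi$ on $\partial B_{2R}$. Also $u=0\ge\psi$ on $\partial\Omega$, and
\[
\Delta u=-f(u)\le\varepsilon^{q-1}\le\Delta\psi,\qquad\text{in }\Omega\cap\big(B_{2R}\setminus\overline{B_{R/2}}\big).
\]
By the maximum principle $u\ge\psi$ in this set. Since $\psi>0$ in $B_R$, we are done.
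\end{proof}

Let $\varphi$ be continuous on the closure of a bounded open interval $I$. We set
\[
D=\{x\,:\,x_1\in I,\ x_2>\varphi(x_1)\},\qquad D_T=D\cap\{x_2<T\}.
\]
We denote by $\omega_I=\omega_I(x_1)$ the positive solution of $-\omega''=\omega^{q-1}$ in $I$ which vanishes at the endpoints.

\begin{prop}\label{prop:strip}
Let $H>\max\varphi$ and let $u\in W^{1,2}(D_H)\cap C(\overline{D_H})$ solve \eqref{LE} in $D_H$. If $u\ge0$ on $\partial D_H$ and $u>\omega_I$ on $\overline I\times\{H\}$, then $u>0$ in $D_H$.
\end{prop}

\begin{proof}
{\bf Step 1: two solutions in $D$.} Let $\overline u=\min\{u,\omega_I\}$ in $D_H$ and $\overline u=\omega_I$ in $D\setminus D_H$. This function equals $\omega_I$ near $\{x_2=H\}$. Hence it is a supersolution in $D$, and it is non-negative on $\partial D$.

For large $T$, the rectangle $Q_T=I\times(H,T)$ contains the reflection of $D_H$ across $\{x_2=H\}$. By (F1) and (F4), the function $w_{Q_T}-w_{D_H}$ is a subsolution in $D_T$. It lies below $\overline u$, because (F1) gives $w_{Q_T}\le\omega_I$ and $u_-\le w_{D_H}$. By (F3), there is a solution $u_T\in W^{1,2}_0(D_T)$ with
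\[
w_{Q_T}-w_{D_H}\le u_T\le\overline u,\qquad|u_T|\le w_{D_T}\le\omega_I.
\]
We let $T\to\infty$ along a sequence. By the Caccioppoli inequality and interior regularity, $u_T$ and $w_{D_T}$ converge to solutions $u_\infty$ and $w_\infty$ in $D$ which satisfy \eqref{setting}. Moreover $u_\infty\le\overline u$. Let $h$ and $\E$ be associated with this pair.

\smallskip\noindent
{\bf Step 2: behavior at infinity.} Let $Z_L=I\times(-L,L)$. For $x_2>H+L$, (F1) gives
\[
0<w_{Z_L}(x_1,0)\le u_\infty(x)\le w_\infty(x)\le\omega_I(x_1).
\]
As $L\to\infty$, the functions $w_{Z_L}$ increase to a positive solution in $I\times\R$ which is invariant under vertical translations. This limit is thus $\omega_I$. Hence $w_\infty-u_\infty\to0$ as $x_2\to\infty$, pointwise in $x_1$ and boundedly.

Let $\vartheta=\vartheta(x_2)$ be a cut-off function supported in $\{x_2>H\}$, where $h>0$. The choice $\psi=\vartheta^2\,(1-h)$ in \eqref{weak} gives
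\[
\int_D\vartheta^2\,w_\infty^2\,|\nabla h|^2\,dx\le4\int_D|\nabla\vartheta|^2\,(w_\infty-u_\infty)^2\,dx.
\]
By \eqref{P}, in the same region we have $q\,w_\infty^q\,P(h)\le(w_\infty-u_\infty)^q$. Therefore
\begin{equation}\label{tail}
\lim_{T\to\infty}\int_{D_{T+1}\setminus D_T}\E\,dx=0.
\end{equation}

\noindent
{\bf Step 3: conclusion.} Since $D_T+t\,\e_2\subset D_{T+t}$, we have $w_\infty(x)\le w_\infty(x+t\,\e_2)$ for $t>0$. The function $\partial_2w_\infty$ is then non-negative and superharmonic. It is not identically zero, because $w_\infty$ vanishes on the graph of $\varphi$. Hence it is positive in $D$.

We apply Proposition \ref{prop:poho} with $A=0$, $\e=\e_2$ and a function $\eta$ which equals $1$ on $D_T$ and $0$ on $D\setminus D_{T+1}$, with $|\nabla\eta|\le2$ in $D$. We get
\[
\int_{D_T}\frac{\partial_2w_\infty}{w_\infty}\,\E\,dx\le6\int_{D_{T+1}\setminus D_T}\E\,dx.
\]
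By \eqref{tail}, it follows that $\E\equiv0$. As $D$ is connected and $h>0$ for $x_2>H$, we have $h\equiv1$. Thus $u\ge\overline u\ge u_\infty=w_\infty>0$ in $D_H$.
\end{proof}

\begin{proof}[Proof of Theorem A, case {\rm(b)}]
Fix a boundary point, which we take as the origin. After a rotation, $\Omega$ coincides with $\{x_2>\varphi(x_1)\}$ in a neighborhood of a rectangle $[-r,r]\times[-H,H]$, and $|\varphi|<H$ on $[-r,r]$. By decreasing $r$, we can suppose that
\[
\max\omega_{(-r,r)}<\frac12\,\min_{|x_1|\le r}w(x_1,H).
\]
Let $a_\pm$ be a maximum point of $\varphi(t)-K\,(t\mp r/2)^2$ on $[-r,r]$. For large $K$ we have $-r<a_-<0<a_+<r$. At $a_\pm$, the graph of $\varphi$ is touched from above by a parabola. Thus $\Omega$ contains a disk which covers an initial part of the segment $\{a_\pm\}\times(\varphi(a_\pm),H]$. The rest of this segment is compactly contained in $\Omega$.

Let $I=(a_-,a_+)$, and let $u$ be a solution close enough to $w$. By Lemma \ref{lm:disk} and uniform closeness, $u$ is positive on the two segments and $u>\omega_I$ on $\overline I\times\{H\}$. Proposition \ref{prop:strip} gives $u>0$ in $\Omega\cap(I\times(-H,H))$.

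Finitely many of these rectangles cover $\partial\Omega$. The remaining part of $\Omega$ is compact, so $u$ is positive there as well. Thus $u>0$ in $\Omega$, that is, $u=w$.
\end{proof}

\subsection{The first $q$-eigenvalue}

\begin{proof}[Proof of Theorem B]
Let $\lambda_n\in\mathrm{Spec}(\Omega;q)$ converge to $\lambda_1(\Omega;q)$. Let $u_n$ be solutions of \eqref{LE} with $\|u_n\|_{L^q}^{q-2}=\lambda_n$. They are bounded in $W^{1,2}_0(\Omega)$, so a subsequence converges in $L^q(\Omega)$ to a solution $u$ with $\|u\|_{L^q}=\|w_\Omega\|_{L^q}$. By \eqref{dom}, $u=\pm w_\Omega$ on each connected component. We change the sign of $u_n$ on the components where $u=-w_\Omega$. This produces solutions with the same $L^q$ norms, which converge to $w_\Omega$. By Theorem A, $\lambda_n=\lambda_1(\Omega;q)$ for all large $n$ in the subsequence. Hence $\lambda_1(\Omega;q)$ is isolated.
\end{proof}

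\section{Counterexamples}\label{sec:7}

In this section $C_0$ is an absolute constant. Unless otherwise stated, the constants $c,C$ and those implied by the symbol $\approx$ depend only on $N$ and $q$.

\subsection{A family of sets}
Let $\Sigma=\{\zeta=s+iy:|y|<1\}$ and let $b>0$ be small. We consider an even function $G$, holomorphic near $\overline\Sigma$, positive and integrable on the real axis, such that
\begin{equation}\label{G}
|G|\le C_0,\qquad|G'|\le C_0\,b\,|G|,\qquad\text{on }\overline\Sigma.
\end{equation}
Then $|\arg G|\le C_0\,b$, and $\re G(\zeta)\approx|G(\zeta)|\approx G(s)$. Given $R\ge\int_\R G\,ds$, we set
\[
F(\zeta)=R+\int_{-\infty}^0G\,ds+\int_0^\zeta G.
\]
Since $\re F'>0$ on a convex set, $F$ is injective on $\overline\Sigma$. Its image has the form
\[
D=F(\Sigma)=\{r+iz\,:\,r_-<r<r_+,\ |z|<a(r)\},\qquad R=r_-<r_+\le2R.
\]
The function $a$ is smooth in $(r_-,r_+)$ and Lipschitz, and
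\[
a(\re F(s+i))=\im F(s+i)=\int_0^1\re G(s+iy)\,dy\approx G(s).
\]
We define the open bounded connected set
\[
\Omega=D\quad\text{if }N=2,\qquad\Omega=\{(x',x_N)\,:\,|x'|+i\,x_N\in D\}\quad\text{if }N\ge3.
\]
For $\tau\in\R$, let $\Omega^-_\tau$ and $\Omega^+_\tau$ be the parts of $\Omega$ which correspond to $s<\tau$ and $s>\tau$. We set
\[
v_\tau=w_{\Omega^-_\tau}-w_{\Omega^+_\tau}\in W^{1,2}_0(\Omega).
\]

\begin{lm}\label{lm:trap}
Suppose that there are $\tau_j'<\tau_j''$, with $\tau_j'\to+\infty$, such that $v_{\tau_j'}$ is a subsolution and $v_{\tau_j''}$ is a supersolution. Then $\Omega$ has the properties stated in Theorem C.
\end{lm}

\begin{proof}
By (F1), $v_\tau$ increases with $\tau$ and converges to $w_\Omega$ in $L^1(\Omega)$ as $\tau\to+\infty$. By (F3), there are solutions $u_j$ with $v_{\tau_j'}\le u_j\le v_{\tau_j''}$. They change sign and converge to $w_\Omega$. Since $\Omega$ is connected, $u_j$ vanishes somewhere in $\Omega$, and so $\|u_j\|_{L^q}<\|w_\Omega\|_{L^q}$ by \eqref{dom}. Thus the $q$-eigenvalues $\|u_j\|_{L^q}^{q-2}$ are larger than $\lambda_1(\Omega;q)$ and converge to it.
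\end{proof}

\subsection{Subsolutions and supersolutions}
By uniqueness, for $N\ge 3$ the functions $w_{\Omega^\pm_\tau}$ depend only on $(|x'|,x_N)$. We write $r=\re F$ and, on each of the two half-strips $\Sigma\cap\{\pm(s-\tau)>0\}$, we define
\[
U=\left(\frac rR\right)^{\frac{N-2}2}w_{\Omega^\pm_\tau}\circ F,\qquad\sigma=U^{1/p}.
\]
These functions are continuous up to the boundary of the half-strip, where they vanish. The set $\Omega$ lies in a slab of width $2C_0$, so (F1) gives $\sigma\le\sigma_0=\sigma_0(N,q)$. Writing the Laplacian in cylindrical coordinates and using that $F$ is conformal, we find
\begin{equation}\label{eqM}
-\Delta U=M(\zeta,\sigma)\,U^{q-1},\qquad-\sigma\,\Delta\sigma=(p-1)\,|\nabla\sigma|^2+\frac1p\,M(\zeta,\sigma),
\end{equation}
where
\[
M(\zeta,t)=|G(\zeta)|^2\left[\left(\frac rR\right)^{\frac{N-2}p}-\frac{(N-2)(N-4)}{4}\,\frac{t^2}{r^2}\right].
\]
Recall that $R\le r\le 2R$ and $\partial_sr=\re G$. From now on we take $R$ large, depending on $N$ and $q$, so that on $\Sigma\times[0,\sigma_0]$
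\begin{equation}\label{M}
M\approx|G|^2,\qquad t\,|\partial_t\log M|\le\frac12,\qquad\partial_s\log M=2\re\frac{G'}G+\gamma,
\end{equation}
where
\begin{equation}\label{gamma}
\gamma=0\quad\text{if }N=2,\qquad\gamma\approx\frac{|G|}R\quad\text{if }N\ge3.
\end{equation}
The term $\gamma$ is the contribution of the curvature.

\begin{prop}\label{prop:cut}
There is $\kappa=\kappa(N,q)\in(0,1)$ with the following property. Suppose that $C_0\,b\le\kappa$ and that, for some $\tau\in\R$ and $\theta>0$,
\begin{equation}\label{cut}
\pm\,\partial_s\log M\ge\theta\,\big(1-\kappa^2\,e^{\kappa|s-\tau|}\big),\qquad\text{on }\Sigma\times[0,\sigma_0].
\end{equation}
Then $v_\tau$ is a supersolution if the sign is $+$, and a subsolution if the sign is $-$.
\end{prop}

\begin{proof}
We take $\kappa\le1/(2p)$. The constants below do not depend on $\kappa$.

\smallskip\noindent
{\bf Step 1: $\sigma\le C\,|G|$.} Fix $s_0\in\R$ and let
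\[
\overline U=K\,G(s_0)^p\,\cosh\big(p\,\kappa\,(s-s_0)\big)\,\cos y.
\]
We have $|G(\zeta)|\le C\,G(s_0)\,e^{\kappa|s-s_0|}$. So, for $K$ large depending only on $N$ and $q$,
\[
-\Delta\overline U\ge\frac34\,\overline U\ge M(\zeta,t)\,\overline U^{q-1},\qquad\text{for every }t\in[0,\sigma_0].
\]
The quotient $U/\overline U$ attains its maximum $\ell$ at an interior point of the half-strip. At this point
\[
M\,U^{q-1}=-\Delta U\ge-\ell\,\Delta\overline U\ge\ell^{2-q}\,M\,U^{q-1}.
\]
Hence $\ell\le1$. Evaluating at $s=s_0$ gives the claim.

\smallskip\noindent
{\bf Step 2: reflection.} We treat the sign $+$; for the sign $-$ it suffices to exchange the two half-strips. For $s>0$ and $|y|<1$, let $\sigma_1,M_1$ denote $\sigma,M$ at the point $\tau-s+iy$. Let $\sigma_2,M_2$ denote them at $\tau+s+iy$. Integrating \eqref{cut}, we get
\begin{equation}\label{ratio}
\log\frac{M_2(t)}{M_1(t)}\ge2\,\theta\,s\,(1-\kappa^2e^{\kappa s}),\qquad\text{for every }t\in[0,\sigma_0].
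\end{equation}
We set
\[
g=G(\tau),\qquad m=\frac{|G(\tau-s+iy)|}g,\qquad X=\kappa\,(s-1)_+,\qquad\psi(s)=g\,\theta\,\sinh^4X.
\]
Then $\psi\in C^2$ and $c\,e^{-\kappa s}\le m\le C\,e^{\kappa s}$. We claim that $\sigma_1\le\sigma_2+\psi$. This implies $\sigma_1\le\sigma_2$ for $s\le1$. Hence $|\nabla w_{\Omega^-_\tau}|\le|\nabla w_{\Omega^+_\tau}|$ on the interface, and (F4) gives the conclusion.

Suppose that the claim is false. Since $\sigma_1$ vanishes on the boundary and at infinity, $\sigma_1-\sigma_2-\psi$ has a positive maximum at an interior point. At this point
\[
d:=\sigma_1-\sigma_2>\psi,\qquad\nabla\sigma_1=\nabla\sigma_2+\psi'\,\e_1,\qquad\Delta\sigma_1-\Delta\sigma_2\le\psi''.
\]
By the Cauchy-Schwarz inequality, $|\nabla\sigma_1|^2/\sigma_1\le|\nabla\sigma_2|^2/\sigma_2+(\psi')^2/d$. Thus \eqref{eqM} gives
\begin{equation}\label{touch}
\frac{M_2(\sigma_2)}{\sigma_2}-\frac{M_1(\sigma_1)}{\sigma_1}\le C\left(\psi''+\frac{(\psi')^2}d\right)\le C\,\kappa^2\,g\,\theta\,\cosh^4X\;1_{\{s>1\}}.
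\end{equation}
Let $Q$ be the ratio of the first term on the left-hand side to the second one. By \eqref{M} and \eqref{ratio},
\[
Q-1\ge\log Q\ge\frac12\log\frac{\sigma_1}{\sigma_2}+\log\frac{M_2(\sigma_1)}{M_1(\sigma_1)}\ge\frac d{2\,\sigma_1}+2\,\theta\,s\,(1-\kappa^2e^{\kappa s}).
\]
We multiply \eqref{touch} by $m\,\sigma_1/(\theta\,M_1(\sigma_1))$. Using $\sigma_1\le C\,g\,m$, $M_1\approx g^2m^2$ and $d>\psi$, we arrive at
\[
c\,\sinh^4X+2\,s\,m\,(1-\kappa^2e^{\kappa s})\le C\,\kappa^2\,\cosh^4X\;1_{\{s>1\}}.
\]
For small $\kappa$ this is impossible, as we now check.
\begin{itemize}
\item If $s\le1$, the left-hand side is positive and the right-hand side is zero.
\item If $s>1$ and $X\le1$, then $\kappa s\le2$. The left-hand side is at least $c$, and the right-hand side is at most $C\kappa^2$.
\item If $X>1$, then $\sinh X\ge\frac12\cosh X$ and $s\,m\,\kappa^2e^{\kappa s}\le C\,\kappa\,e^{3\kappa s}\le C\,\kappa\,\cosh^4X$. We would get $c\le C\kappa$.\qedhere
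\end{itemize}
\end{proof}

\begin{oss}\label{oss:easy}
Let $c_*>0$ be a constant independent of $b$ and $R$. Suppose that
\[
\pm\re\frac{G'}G\ge c_*\,b,\qquad\text{for }|s-\tau|\le\frac{c_*}b.
\]
Then \eqref{cut} holds with $\theta=c_*b$, provided that $b$ is small and then $R$ is large, independently of $\tau$. Indeed, in this range $\pm\partial_s\log M\ge2c_*b-C/R\ge\theta$. Outside it, $|\partial_s\log M|\le3C_0b\le\theta\,(\kappa^2e^{\kappa c_*/b}-1)$.
\end{oss}

\subsection{Proof of Theorem C}

\begin{proof}[Proof of {\rm(i)}]
Let $N\ge3$. We first fix $b$ small and then $\Lambda$ large. We define
\[
G(\zeta)=\sum_{j=1}^\infty\frac{2^{-j}\,T_j}{T_j+\cosh(b\,\zeta)},\qquad\text{where }T_1=\Lambda,\quad T_{j+1}=4^j\,\Lambda^2\,T_j.
\]
We also set
\[
t_j=\frac{\log T_j}b,\qquad\tau_j=\frac{t_j+t_{j+1}}2,\qquad\text{so that }e^{b\,(\tau_j-t_j)}=2^j\,\Lambda.
\]

\noindent
{\bf Step 1: estimates for $G$.} On $\overline\Sigma$ we have $|\arg\cosh(b\zeta)|\le b$ and $|\cosh(b\zeta)|\approx e^{b|s|}$. For $bs\ge1$, we also have $|\arg\sinh(b\zeta)|\le2b$ and $|\sinh(b\zeta)|\approx e^{bs}$. Thus all the terms of the series for $G$ have argument $O(b)$. For $bs\ge1$, the same holds for
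\[
-G'(\zeta)=b\,\sinh(b\zeta)\sum_{j=1}^\infty\frac{2^{-j}\,T_j}{(T_j+\cosh(b\zeta))^2}.
\]
It follows that \eqref{G} holds, and that for $bs\ge1$
\[
|G|\approx\sum_j2^{-j}\min\{1,e^{-b(s-t_j)}\},\qquad-\re G'\approx|G'|\approx b\sum_j2^{-j}\,e^{-b|s-t_j|}.
\]
For $t_j\le s\le t_{j+1}$, each sum is comparable to the sum of its terms of index $j$ and $j+1$. Therefore
\begin{equation}\label{stairs}
|G|\approx2^{-j},\qquad-\re\frac{G'}G\approx\left|\frac{G'}G\right|\approx\frac b{2^j\Lambda}\,\cosh\big(b\,(s-\tau_j)\big),\qquad\text{for }t_j\le s\le t_{j+1}.
\end{equation}
Moreover $\int_\R G\,ds\le C\sum_j2^{-j}\,t_j\le C\,b^{-1}\log\Lambda$. So we can take $R=\sqrt\Lambda$ when $\Lambda$ is large.

\smallskip\noindent
{\bf Step 2: subsolutions and supersolutions.} For $j\ge2$ and $|s-t_j|\le1/b$, \eqref{stairs} gives $-\re(G'/G)\approx b$. By Remark \ref{oss:easy} and Proposition \ref{prop:cut}, $v_{t_j}$ is a subsolution.

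For $t_j\le s\le t_{j+1}$, by \eqref{M}, \eqref{gamma} and \eqref{stairs} we have
\[
\partial_s\log M\ge\frac c{2^j\sqrt\Lambda}-\frac C{2^j\Lambda}\,e^{b|s-\tau_j|}.
\]
For the other values of $s$, we have $e^{b|s-\tau_j|}\ge2^j\Lambda$ and $\partial_s\log M\ge-2C_0b$. So the same inequality holds, with a larger $C$. Since $b\le\kappa$, for large $\Lambda$ this gives \eqref{cut} with the sign $+$, with $\tau=\tau_j$ and $\theta=c\,2^{-j}\Lambda^{-1/2}$. Hence $v_{\tau_j}$ is a supersolution. As $t_j<\tau_j$, Lemma \ref{lm:trap} applies.

\smallskip\noindent
{\bf Step 3: regularity of $\Omega$.} In this step the constants may depend on $b$ and $\Lambda$. We write $F(s+i)=r(s)+i\,z(s)$. By \eqref{stairs}, on $[t_j,t_{j+1}]$ we have
\[
r'(s)\approx2^{-j},\qquad-z'(s)=-\int_0^1\re G'(s+iy)\,dy\approx4^{-j}\cosh\big(b\,(s-\tau_j)\big).
\]
We claim that
\begin{equation}\label{holder}
|r(s_2)-r(s_1)|^2\le C\,|z(s_2)-z(s_1)|,\qquad\text{for }t_1\le s_1<s_2.
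\end{equation}
Suppose first that $[s_1,s_2]\subset[t_j,t_{j+1}]$. The left-hand side is at most $C\,4^{-j}(s_2-s_1)^2$. Since $\cosh x\ge|x|$, the right-hand side is at least $c\,4^{-j}(s_2-s_1)^2$.

Suppose next that $[s_1,s_2]=[t_j,t_k]$. Since $t_{l+1}-t_l\le C\,l$ for every $l$, the left-hand side is at most $C\,j^2\,4^{-j}$. The right-hand side is at least $c\,(z(t_j)-z(t_{j+1}))\ge c\,2^{-j}$.

Every interval is the union of at most three intervals of these two types, and $z$ is monotone. This proves \eqref{holder}.

Thus, near the point $r_+$, we have $D=\{r<\varphi(|z|)\}$ with $\varphi$ of class $C^{0,1/2}$. Near the point $(r_+,0,\dots,0)$, the set $\Omega$ is then given by
\[
x_1<\sqrt{\varphi(|x_N|)^2-x_2^2-\dots-x_{N-1}^2}.
\]
The other points of the outer edge are obtained by rotation. Since $G$ is even, $D$ is symmetric about a vertical line, and the inner edge is treated in the same way. Elsewhere $\partial\Omega$ is smooth. Hence $\Omega$ is of class $C^{0,1/2}$.
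\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We take
\[
G(\zeta)=\frac{2+\cos(b\,\zeta)}{\cosh(b\,\zeta/10)},
\]
which satisfies \eqref{G} for small $b$. On $\overline\Sigma$ we have
\[
\re\frac{G'}G=-b\left[\frac{\sin(bs)}{2+\cos(bs)}+\frac1{10}\tanh\frac{bs}{10}+O(b)\right].
\]
The hypothesis of Remark \ref{oss:easy} holds with $c_*=1/5$. The sign is $-$ at $\tau_j'=(2\pi j+\pi/2)/b$, and it is $+$ at $\tau_j''=(2\pi j+3\pi/2)/b$. For small $b$ and large $R$, Proposition \ref{prop:cut} and Lemma \ref{lm:trap} apply.

It remains to describe $\Omega$. Let $a_0(r)=\min\{r-r_-,r_+-r\}$. At $r=\re F(s+i)$, both $a(r)$ and $a_0(r)$ are comparable to $e^{-b|s|/10}$, with constants depending on $b$. We extend $a$ and $a_0$ by zero outside $(r_-,r_+)$, and we define
\[
\Theta(r,z)=\begin{cases}\big(r,\ z\,a(r)/a_0(r)\big),&\text{if }|z|<a_0(r),\\[2pt]\big(r,\ z+(a(r)-a_0(r))\,\mathrm{sign}\,z\big),&\text{if }|z|\ge a_0(r).\end{cases}
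\]
Since $a$ and $a_0$ are Lipschitz and comparable, $\Theta$ is Lipschitz on $\R^2$. Its inverse is obtained by exchanging $a$ and $a_0$, so it is Lipschitz too. The map $\Theta$ sends the square $\{|z|<a_0(r)\}$ onto $D$. It does not change $r$, and it is the identity for $r\le r_-$. Thus for $N\ge3$ it induces a bi-Lipschitz homeomorphism of $\R^N$, which sends the Lipschitz set $\{|x_N|<a_0(|x'|)\}$ onto $\Omega$.
\end{proof}

\appendix
\section{An iteration lemma}

The following variant of De Giorgi's iteration uses multiples of $w$ as levels.

\begin{lm}\label{lm:DG}
Let $\Omega$ be an open bounded set, $w=w_\Omega$, and let $B_r$ be a ball. Let $0\le s<2$ and $\gamma,\Lambda>0$. Given a measurable function $v$ on $\Omega\cap B_{2r}$, set $v_k=(v-k\,w)_+$. Suppose that, for every $k\in[0,1]$ and every $\eta\in C^\infty_0(B_{2r})$ with $0\le\eta\le1$, the function $\phi=\eta\,v_k$ belongs to $W^{1,2}_0(\Omega)$ and satisfies
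\[
\frac1\Lambda\int_\Omega w^{-s-\gamma}\,\phi^2\,dx\le\int_\Omega|\nabla\phi|^2\,dx\le\Lambda\int_\Omega\big(|\nabla\eta|^2\,v_k^2+\eta^2\,w^{1-s}\,v_k\big)\,dx.
\]
Then there is $\varepsilon_0>0$, depending only on $N,r,s,\gamma,\Lambda$ and $\|w\|_{L^\infty}$, such that
\[
\int_{\Omega\cap B_{2r}}w^{-s}\,v_0^2\,dx\le\varepsilon_0\qquad\Longrightarrow\qquad v\le w\ \text{ a.e. in }\Omega\cap B_r.
\]
\end{lm}

\begin{proof}
Let $\phi$ be as in the statement and let $\nu=\int_{\{\phi\ne0\}}w^{2-s}\,dx$. For $\delta>0$, the set $\{\phi\neq0,\ w\ge\delta\}$ has measure at most $\nu\,\delta^{s-2}$. On this set we use H\"older's inequality and the embedding of $W^{1,2}_0(B_{2r})$ into $L^{2N/(N-1)}(B_{2r})$. On $\{w<\delta\}$ we use the first assumption. This gives
\[
\int_\Omega w^{-s}\,\phi^2\,dx\le\Big(C\,\delta^{-s}\,(\nu\,\delta^{s-2})^{1/N}+\Lambda\,\delta^\gamma\Big)\int_\Omega|\nabla\phi|^2\,dx.
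\]
Optimizing in $\delta$, we obtain
\begin{equation}\label{FK}
\int_\Omega w^{-s}\,\phi^2\,dx\le C\,\nu^\theta\int_\Omega|\nabla\phi|^2\,dx,\qquad\text{where }\theta=\frac\gamma{N(\gamma+s)+2-s}\in(0,1).
\end{equation}
For $j\ge0$ we set
\[
k_j=1-2^{-j},\qquad r_j=(1+2^{-j})\,r,\qquad I_j=\int_{\Omega\cap B_{r_j}}w^{-s}\,v_{k_j}^2\,dx.
\]
We take $\eta\in C^\infty_0(B_{r_j})$ equal to $1$ on $B_{r_{j+1}}$, with $|\nabla\eta|\le C\,2^j$, and we let $\phi=\eta\,v_{k_{j+1}}$. Where $\phi\ne0$ we have $w\le2^{j+1}\,v_{k_j}$. Hence $\nu\le4^{j+1}I_j$. By the second assumption and the boundedness of $w$, we also have $\int_\Omega|\nabla\phi|^2\,dx\le C\,4^jI_j$. Now \eqref{FK} gives
\[
I_{j+1}\le C\,16^j\,I_j^{1+\theta}.
\]
If $I_0$ is small enough, then $I_j\to0$. This means that $v_1=0$ almost everywhere in $\Omega\cap B_r$.
\end{proof}

\end{document}
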